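\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\wt}{\widetilde}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Collective Breakdown of the Narrow Width Approximation
in Cascade Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The narrow width approximation is known to fail for a resonance that
is nearly degenerate with a daughter.  We determine its error for
tree-level cascades with any number of resonances, any branching
structure and any hierarchy of mass splittings.  The off-shell rate is
a sum over clusters of resonances that leave the mass shell together,
with closed-form weights and a proven error bound.  When the widths
are small compared to the splittings, this gives a necessary and
sufficient condition for the approximation to hold.  The condition
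cannot be tested one resonance at a time: for every $n\ge2$ there is
an $n$-resonance supersymmetric chain whose correction diverges, yet
tends to zero if any one resonance is held on shell.  We also prove
that the expansion in the widths converges, and that a multilinear
truncation has a relative error quadratic in the width-to-splitting
ratio, uniformly in all masses.
\end{abstract}

\maketitle

Most predictions for long decay chains rest on the narrow-width
approximation (NWA).  For a resonance of invariant mass $m=\sqrt{q^2}$
with a pole at $m=M-i\gamma$, where $\gamma=\Gamma/2$, one has exactly
\begin{multline}\label{eq:BW}
\frac{dq^2/2\pi}{|q^2-(M-i\gamma)^2|^2}
\\
=\frac{1}{2M\Gamma}\,\frac{4mM}{(m+M)^2+\gamma^2}\,
\ell_\gamma(m-M)\,dm ,
\end{multline}
with $\ell_\gamma(x)=\gamma/[\pi(x^2+\gamma^2)]$.  The NWA replaces
$\ell_\gamma$ by its limit $\ell_0$, the delta function.  The
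resulting deviation, $\Delta\equiv\sigma/\sigma_{NWA}-1$, is
customarily put at $\Gamma/M$ per resonance.

Berdine, Kauer and Rainwater~\cite{BKR} showed that this estimate
fails when a daughter mass $m_d$ approaches $M$.  With
$\beta^2=1-m_d^2/M^2$, they found corrections of size
$\beta^{-2}\Gamma/M$ in a scalar model and $\beta^{-4}\Gamma/M$ in
gluino decay.  Kauer~\cite{K1} gave further examples and noted that
secondary decays can enlarge the deviation.  He then improved the NWA
for one resonance by keeping the threshold factors under the integral,
leaving the overlapping treatment of several resonances
open~\cite{K2}.  Uhlemann and Kauer~\cite{UK} proved that
$\Delta=\cO(\Gamma)$ for one resonance at fixed masses, with a
constant that can grow without bound near the kinematic limits.
Tkachov~\cite{T} expanded the squared propagator in distributions, and
Nekrasov~\cite{N} carried this asymptotic expansion to all orders for
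pair production, where thresholds need separate treatment.  Off-shell
weights are also available in event generators~\cite{GR}.

To our knowledge there is no error estimate for a cascade that remains
valid when several splittings become small.  We supply one here, and
find that the error can far exceed what the single-resonance results
suggest.  As in Refs.~\cite{BKR,UK}, we consider one resonant topology
at tree level, with fixed widths and all angles integrated.
Interference between topologies~\cite{FTW} and radiative corrections
are separate effects, which we do not treat.

\bigskip\bigskip

A cascade is a tree whose $n$ edges $e$ are the resonances.  Its $n+1$
vertices $v$ are the initial process, of invariant mass $\sqrt s$, and
the $n$ decays.  Let $x_e=m_e-M_e$.  Let $u_v$ be the energy released
at $v$, that is, the incoming invariant mass minus the outgoing ones,
and let $\delta_v\ge0$ be its on-shell value.  The physical region is
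the simplex $u_v\ge0$, $\sum_vu_v=Q$, where $Q=\sum_v\delta_v$.
Raising $x_e$ lowers $u$ where $e$ is produced and raises it where $e$
decays.  We therefore regard $x_e$ as a flow of energy along $e$, in a
direction given by its sign.

By Eq.~(\ref{eq:BW}) and phase space factorization, the rate is
\begin{equation}\label{eq:sigma}
\sigma=\int d^nx\,F(u)\prod_e\ell_{\gamma_e}(x_e),
\end{equation}
where $F\ge0$ collects all other factors and vanishes outside the
simplex.  We identify $\sigma_{NWA}$ with $F(\delta)$; conventions for
it differ at $\cO(\Gamma^2/M^2)$.  When we expand in $\gamma_e$, or
hold a resonance on shell by setting $\gamma_e=0$, $F$ stays fixed.
We assume the threshold behavior
\begin{equation}\label{eq:H1}
\begin{gathered}
F(u)=h(u)\prod_vu_v^{\nu_v},\qquad \nu_v>0,\\
H/K\le h\le H,\qquad |h(u)-h(u')|\le H|u-u'|/Q .
\end{gathered}
\end{equation}
Constants implied by $\lesssim$, $\asymp$ and $\cO$ below depend only
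on $n$, $K$ and the $\nu_v$.  They do not depend on the splittings or
the widths.

The simplest example is the cascade decay of a scalar through cubic
scalar vertices.  A decay to masses $m_1,m_2$ contributes its phase
space,
\begin{equation}\label{eq:scalar}
m^{-2}\sqrt{u(u+2m_1)(u+2m_2)(u+2m_1+2m_2)} .
\end{equation}
Suppose that every resonance has a massive final-state descendant, and
that the nonzero final-state masses are at least a fixed fraction of
$\sqrt s$.  Then Eq.~(\ref{eq:H1}) holds, with $\nu=1/2$ for two
massive daughters and $\nu=1$ if one is massless.

A more realistic example is a supersymmetric chain such as
$\wt g\to\wt q\to\wt\chi\to\wt\ell$.  Scalars and fermions of masses
$m_0,\dots,m_{n+1}$ alternate, and each Yukawa vertex emits a massless
fermion.  The scalars transmit no spin correlation.  For a fermion of
momentum $q$ between emissions $k$ and $k'$, the squared helicity
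amplitudes are proportional to $M^2k\cdot k'$ or to
$2(k\cdot q)(k'\cdot q)-q^2k\cdot k'$.  The angular average replaces
$k\cdot k'$ by $(k\cdot q)(k'\cdot q)/q^2$.  Apart from the smooth
factors in Eq.~(\ref{eq:BW}), this gives
\begin{equation}\label{eq:susy}
F\propto\prod_{i=0}^n\frac{(m_i^2-m_{i+1}^2)^2}{m_i^2}
\prod_{e\ {\rm fermion}}\Big(A_e+A'_e\frac{M_e^2}{m_e^2}\Big),
\end{equation}
with coupling factors $A_e,A_e'\ge0$.  Hence Eq.~(\ref{eq:H1}) holds
with all $\nu_v=2$ if $m_{n+1}/m_0$ is bounded below.  In both
examples $h$ is constant up to a relative $\cO(Q/\sqrt s)$.

\bigskip\bigskip

The mechanism is now easy to describe.  Sending an energy $D$ through
a resonance costs a factor $\gamma/D$, while delivering it to a vertex
gains $(D/\delta_v)^{\nu_v}$.  A vertex with a large splitting can
thus supply a whole group of nearly degenerate ones.

To make this precise, let $g_v$ be the largest $\gamma_e$ at $v$ and
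put $b_v=\max(\delta_v,g_v)$.  We assume $0<b_v\le Q$.  A set $S$ of
edges joins the vertices into connected {\it clusters} $C$, some of
which may be single vertices.  Define
\begin{equation*}
D_C=\sum_{v\in C}\delta_v,\quad
B_C=\max_{v\in C}b_v,\quad
p_C=\sum_{v\in C}(\nu_v-1).
\end{equation*}
The vertex $r$ with $b_r=B_C$ is the {\it reservoir} of $C$, ties
being broken in a fixed order.  For any other $v\in C$, let $e(v)$ be
the edge leading from $v$ toward $r$, and $\bar v$ its other end.
Deleting $e(v)$ cuts off from $C$ the {\it branch} at $v$.  Let $p_v$
be the sum of $\nu_w-1$ over this branch.  We call $C$ {\it
admissible} if all its $p_v$ are positive, and $S$ admissible if all
its clusters are.

For admissible $S$, put the edges outside $S$ on shell and move the
energy of each cluster to its reservoir.  If $t_v>0$ flows into each
other vertex along $e(v)$, the energies released are
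\begin{equation}\label{eq:u0}
u^0_v=t_v-\sum_{\bar w=v}t_w,\qquad
u^0_r=D_C-\sum_{\bar w=r}t_w .
\end{equation}
Keeping only the tails of the Lorentzians in $S$, we get
\begin{align}
\sigma_S&=\int F(u^0)\prod_{v\ {\rm not\ a\ reservoir}}
\frac{\gamma_{e(v)}\,dt_v}{\pi t_v^2}\label{eq:model}\\
&=\langle h\rangle_S\prod_{e\in S}\frac{\gamma_e}{\pi}
\prod_C\kappa_C\,D_C^{\,p_C+1}.\label{eq:sigmaS}
\end{align}
Here $\langle h\rangle_S$ is the mean of $h(u^0)$ with the positive
weight in Eq.~(\ref{eq:model}), and
\begin{equation}\label{eq:kappa}
\kappa_C=\frac{\prod_{v\in C}\nu_v!}
{(p_C+1)!\,\prod_{v\in C,\,v\ne r}p_v(p_v+1)} ,
\end{equation}
with factorials defined by Euler's gamma function.

To obtain $\kappa_C$, integrate inward from the ends of the cluster.
Suppose that each branch at a vertex $w$ with $\bar w=v$ has given
$N_wt_w^{p_w-1}/(p_w-1)!$.  By Dirichlet's integral, the convolution
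of these with $u^{\nu_v}$ is
$\nu_v!\,t_v^{p_v+1}\prod_wN_w/(p_v+1)!$.  Division by $t_v^2$
restores the assumed form, with $N_v=\nu_v!\prod_wN_w/[p_v(p_v+1)]$.
At the reservoir there is no division, and Eq.~(\ref{eq:kappa})
follows.

The error is controlled by the monomials
\begin{equation}
\mu_S=\prod_{e\in S}\gamma_e\prod_CB_C^{\,p_C+1},
\end{equation}
which are defined for every $S$.  Let $\rho_S\le1$ be the largest of
the ratios $g_r/B_C$ and $b_v/B_C$, $v\ne r$, over all clusters of
$S$.  Let $\alpha=\min(1,\min_v\nu_v)$ and
$L=1+\ln(Q/\gamma_{\min})$, where $\gamma_{\min}$ is the smallest
nonzero $\gamma_e$.  Then
\begin{equation}\label{eq:master}
\Big|\sigma-\!\sum_{S\ {\rm adm.}}\!\sigma_S\Big|\lesssim HL^n\cE,
\qquad \cE=\max_S\rho_S^\alpha\mu_S .
\end{equation}
This bound is the first main result.  It assumes no ordering among the
splittings and widths.

Its proof uses one identity repeatedly.  Let $w\ne r$ lie in a cluster
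$C$ of $S$, let $B'\ge b_w$ be the largest $b$ on its branch, and let
$S'=S\setminus\{e(w)\}$.  The definitions give
\begin{equation}\label{eq:cut}
\frac{\mu_S}{\mu_{S'}}=\frac{\gamma_{e(w)}}{B'}
\Big(\frac{B_C}{B'}\Big)^{p_w},\qquad
\frac{\gamma_{e(w)}}{B'}\le\rho_{S'} .
\end{equation}
In particular, $\mu_S\le\cE$ if $S$ is not admissible.

We split the integral~(\ref{eq:sigma}) according to where the energy
flows, in the spirit of Hepp's sectors~\cite{Hepp}.  At a point of the
simplex, call $v$ {\it fed} if its largest inflow exceeds $b_v$.  Let
$t_v$ be that inflow, and now write $e(v)$ for its edge and $\bar v$
for its origin.  Call the other vertices {\it sources} and set
$t_v=b_v$ for them.  The edges $e(v)$ are distinct and form a set $S$.
Each cluster of $S$ has one more vertex than edges, so it has exactly
one source.  We call $S$ together with its sources the {\it pattern}
of the point.  A pattern is {\it regular} if $S$ is admissible and its
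sources are its reservoirs.

Neither $u_v$ nor an outflow from $v$ can exceed $\delta_v$ plus the
inflows.  Thus $u_v\le(n+1)t_v$, and $t$ lies in the region
\begin{equation}
\Pi:\quad b_v\le t_v\le(n+1)\,t_{\bar v}\qquad(v\ {\rm fed}).
\end{equation}
Fix a pattern, with indicator function $\Theta$, and use $t\in\Pi$ and
the $x_e$ with $e\notin S$ as coordinates.  Define $u^0$ by
Eq.~(\ref{eq:u0}), with sources in place of reservoirs.  Let
$\rho(t)\le1$ be the largest of $b_v/t_v$ over fed vertices and
$g_v/t_v$ over sources, and put
\begin{align*}
\mu(t)&=\prod_vt_v^{\nu_v}\prod_{v\ {\rm fed}}
\frac{\gamma_{e(v)}}{t_v},\\
\tau&=\min\Big(1,\max_{e\notin S,\ v\in e}\frac{|x_e|}{t_v}\Big).
\end{align*}
Then, almost everywhere,
\begin{multline}\label{eq:point}
\Big|\Theta F(u)\prod_{v\ {\rm fed}}
\frac{t_v^2}{t_v^2+\gamma_{e(v)}^2}-F(u^0)\Big|
\\
\lesssim H(\rho+\tau)^\alpha\prod_vt_v^{\nu_v}.
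\end{multline}
If $\tau=1$, each term obeys this bound separately.  If $\tau<1$, the
flows outside $S$ are too small to change the pattern, so
$\Theta F(u)=F(u)$.  Moreover $\gamma_{e(v)}$ and $\delta_v$ are at
most $\rho t_v$ at a fed vertex, and $t_v\lesssim t_r\le Q$ if $r$ is
its source.  Hence $|u_v-u^0_v|\lesssim(\rho+\tau)t_v$ at every
vertex.  Equation~(\ref{eq:point}) now follows from the H\"older
continuity of $\max(u,0)^{\nu}$ and the Lipschitz bound on $h$, which
we extend beyond the simplex by nearest-point projection.

We integrate Eq.~(\ref{eq:point}) first over the $x_e$ with
$e\notin S$, using
\begin{equation*}
\int\min\Big(1,\frac{|x|}{t}\Big)\ell_\gamma(x)\,dx
\lesssim\frac{\gamma}{t}\Big(1+\ln\frac t\gamma\Big)
\qquad(\gamma\le t).
\end{equation*}
By Jensen's inequality, the mean of $\tau^\alpha$ is
$\lesssim L\rho^\alpha$; this term is absent if $|S|=n$.  The volume
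of $\Pi$ in the measure $\prod dt_v/t_v$ is $\lesssim L^{|S|}$.  Let
$J$ be the integral~(\ref{eq:model}) taken over the fed vertices and
restricted to $\Pi$.  The contribution of the pattern to $\sigma$
then differs from $J$ by $\cO(HL^n\max_\Pi\rho^\alpha\mu)$, and
$J\lesssim HL^n\max_\Pi\mu$.

In the variables $\ln t_v$, the region $\Pi$ is a compact polytope, on
which $\ln\mu$ and $\ln(\rho^\alpha\mu)$ are convex.  Both maxima are
therefore attained at corners.  At a corner, let $S'\subseteq S$
consist of the edges $e(v)$ with $t_v=(n+1)t_{\bar v}$.  Every cluster
$C'$ of $S'$ contains a vertex with $t_v=b_v$, since otherwise its
$t_v$ could be scaled together both up and down.  Thus
$t_v\asymp B_{C'}$ throughout $C'$, and
\begin{equation}
\mu(t)\asymp\mu_{S'}\prod_{e(v)\in S\setminus S'}
\frac{\gamma_{e(v)}}{t_v}.
\end{equation}
Each factor in the product is $\lesssim\rho_{S'}$, so
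$\mu\lesssim\cE$ if $S'\ne S$.

If $S'=S$, there are three cases.  (i)~Some source is not a reservoir.
Then $\rho_S\asymp1$, so $\mu\lesssim\cE$.  (ii)~$S$ is not
admissible.  Then $\mu\lesssim\cE$ by Eq.~(\ref{eq:cut}).  (iii)~The
pattern is regular.  Then $\rho\asymp\rho_S$, so
$\rho^\alpha\mu\lesssim\cE$.  Up to $\cO(HL^n\cE)$, a regular pattern
therefore contributes $J$, and any other pattern contributes nothing.

It remains to compare $J$ with $\sigma_S$ for a regular pattern.  The
upper limits in $\Pi$ hold automatically where $F(u^0)\ne0$.  The
difference thus comes from the regions where $t_w<b_w$ for some $w$.
In terms of $y_v=t_v/t_{\bar v}\le n+1$, the integrand is at most
$H\mu_S\prod y_v^{p_v-1}dy_v$.  The condition $t_w<b_w$ says that the
product of the $y_v$ along the path from the reservoir to $w$ is below
$b_w/B_C$.  If $p_v$ is the smallest exponent on this path, the region
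contributes
\begin{equation*}
\lesssim HL^n\mu_S\,(b_w/B_C)^{p_v}\le HL^n\cE .
\end{equation*}
The last step is Eq.~(\ref{eq:cut}) applied to $v$, whose branch
contains $w$.  This proves Eq.~(\ref{eq:master}).

\bigskip\bigskip

We next turn the bound into a relative error.  Let $W=\max_S\mu_S$.
If $\cE<W$, a maximizing $S$ is admissible and has $\rho_S<1$.  Its
reservoirs then have $b_r=\delta_r$, so $D_C\ge B_C$ and
$\sigma_S\gtrsim HW$.  Since no term of the sum is negative,
\begin{equation}\label{eq:rel}
\sigma=\big[1+\cO(L^n\cE/W)\big]\sum_{S\ {\rm adm.}}\sigma_S .
\end{equation}

Consider first the situation in which one would normally trust the
NWA, where every peak lies many widths from its thresholds:
\begin{equation}
\eps\equiv\max_v\,g_v/\delta_v\ll1 .
\end{equation}
Let $P\ge1$ be an upper bound for all branch exponents $p_v$; for the
chain~(\ref{eq:susy}), $P=n$.  At a reservoir, $g_r/B_C\le\eps$.  For
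any other vertex $w$, put $\xi=\delta_w/B_C$.  By Eq.~(\ref{eq:cut}),
$\mu_S\le W\min(1,\eps\xi^{-P})\le W\eps^{\alpha/P}\xi^{-\alpha}$.
Hence $\cE\le\eps^{\alpha/P}W$, and
\begin{gather}
1+\Delta=\big[1+\cO(\eps^{\alpha/P}L^n)\big]\!
\sum_{S\ {\rm adm.}}\!\frac{\langle h\rangle_S}{h(\delta)}
\prod_Cw_C,\label{eq:Delta}\\
w_C=\kappa_C\prod_{e\in C}\frac{\Gamma_e}{2\pi D_C}
\prod_{v\in C}\Big(\frac{D_C}{\delta_v}\Big)^{\nu_v}.\label{eq:w}
\end{gather}
Single vertices have $w_C=1$, and the term with empty $S$ is the NWA.
The ratios $\langle h\rangle_S/h(\delta)$ lie between $1/K$ and $K$.
In our examples they tend to one for a compressed spectrum,
$Q\ll\sqrt s$.  The correction then depends on the interactions only
through the widths and the exponents $\nu_v$.

Because all terms are positive, we obtain the second main result.
{\it In any limit with $\eps^{\alpha/P}L^n\to0$, the NWA becomes exact
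if and only if $w_C\to0$ for every admissible cluster with at least
one edge.}  In such a limit a failure of the NWA is always an
underestimate of the rate.

For one resonance with $\delta_0\asymp M$ and
$\delta_1\simeq M\beta^2/2$, Eq.~(\ref{eq:w}) gives
$w\asymp\beta^{-2\nu_1}\Gamma/M$.  At $\nu_1=2$ this is the gluino
result of Ref.~\cite{BKR}.  The scalar case $\nu_1=1$ is marginal.
Its $\beta^{-2}$ term is of order $\eps$, up to a logarithm, and is
captured by Eq.~(\ref{eq:multi}) below.

The cluster sum also survives at exact degeneracy, where
$\sigma_{NWA}$ vanishes.  Take $K\ge n+1$.  Suppose that all
$\gamma_e$ lie within a factor $K$ of a common value $\gamma$, and
that $\nu_v>1$ at every vertex with $\delta_v<Q/K$.  The latter is
always true for the chain~(\ref{eq:susy}).  Then, as $\gamma/Q\to0$,
\begin{equation}\label{eq:deg}
\sigma=\big[1+\cO\big((\gamma/Q)^aL^n\big)\big]
\sum_{S\ {\rm adm.}}\sigma_S
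\end{equation}
{\it uniformly in the splittings $\delta_v\ge0$}.  One may take
$a=\alpha/[(P+1)\lambda^n]$, where $\lambda\ge1$ is at least
$\nu_v/(\nu_v-1)$ for each $\nu_v>1$.

To see this, use units with $\gamma=1$, fix $S$, and put
$Y=W/\mu_S\ge1$.  Let $C$ be a cluster with $B_C<Q/K$, so that
$p_C\ge1/(\lambda-1)$, and let $C'$ be adjacent to it.  Joining the
two cannot raise $\mu_S$ above $W$.  If $B_{C'}>B_C$,
Eq.~(\ref{eq:cut}) therefore gives $YB_{C'}\lesssim(YB_C)^\lambda$.
Otherwise the same bound follows from $B_C\gtrsim1$.  At most $n$ such
steps lead to a cluster with $B_{C'}\ge Q/K$, so every cluster obeys
$YB_C\gtrsim Q^{1/\lambda^n}$.  Each ratio $\xi$ that enters $\rho_S$
satisfies $\xi^{P+1}\lesssim Y/B_C$, directly for a reservoir and by
Eq.~(\ref{eq:cut}) for the other vertices.  Thus
$\rho_S^{P+1}\lesssim Y^2Q^{-1/\lambda^n}$.  As $2\alpha\le P+1$, we
find $\rho_S^\alpha/Y\lesssim Q^{-a}$, and Eq.~(\ref{eq:rel}) gives
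Eq.~(\ref{eq:deg}).

\bigskip\bigskip

We now apply the criterion to the supersymmetric
chain~(\ref{eq:susy}), with
$\delta_0\ge\delta_1\ge\dots\ge\delta_n$.  As for the rare modes of
Ref.~\cite{BKR}, the total widths are set by other decay channels and
are independent of the splittings.  The clusters are the intervals
$[i,i+j]$, all of them admissible, and Eq.~(\ref{eq:kappa}) gives
\begin{equation}
\kappa_{[i,i+j]}=\frac{2^{j+1}}{j!\,(j+1)!\,(j+2)!}.
\end{equation}
For two resonances in a compressed spectrum with
$\delta_0\gg\delta_1\gg\delta_2$, this yields
\begin{equation}\label{eq:two}
\begin{gathered}
1+\Delta\simeq1+w_1+w_2+\frac{\delta_0}{4\delta_1}\,w_1w_2,\\
w_i=\frac{\Gamma_i\,\delta_{i-1}}{6\pi\delta_i^2}.
\end{gathered}
\end{equation}
Correcting each resonance separately would give $(1+w_1)(1+w_2)$.  The
true cross term is larger by the factor $\delta_0/4\delta_1$, because
the last decay can draw on the energy of the first.

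This effect can be the entire correction.  For any $n\ge2$, take equal
widths, let $\eta=\gamma/\delta_0\to0$, and choose
$\delta_i=\delta_0\eta^{\theta_i}$ with
\begin{equation*}
\theta_0=0,\quad\theta_1=\tfrac9{20},\quad
\theta_2=\dots=\theta_{n-1}=\tfrac12,\quad\theta_n=\tfrac35 .
\end{equation*}
Then $\eps=\eta^{2/5}$ and $L\asymp\ln(1/\eta)$, so
Eq.~(\ref{eq:Delta}) applies.  The weight of $[i,i']$ is
$\asymp\prod_{k=i+1}^{i'}\eta^{1+\theta_i-2\theta_k}$.  For $i\ge1$
each factor is at most $\eta^{1/4}$.  For $i=0$ the product is
$\eta^{1/10}$ if $0<i'<n$, and $\eta^{-1/10}$ if $i'=n$.  Holding any
resonance on shell removes the cluster $[0,n]$.  Therefore
\begin{equation}\label{eq:coll}
\begin{aligned}
&\Delta\asymp\eta^{-1/10}\to\infty&&\text{with all $n$ off shell},\\
&\Delta\to0&&\text{with any one on shell}.
\end{aligned}
\end{equation}
This collective breakdown is the third main result.  Every check that
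takes fewer than $n$ resonances off shell confirms the NWA, although
the NWA accounts for a vanishing fraction of the rate.

\bigskip\bigskip

The closed form identifies the important clusters, but its error bound
decreases slowly for long chains.  For precise work we use a second
formula.  In place of Eq.~(\ref{eq:H1}), assume that $F$ is bounded
and has a holomorphic extension with
\begin{equation}\label{eq:H2}
|F(u')|\le KF(u)\quad\text{if all }|u'_v-u_v|\le u_v/K .
\end{equation}
Here $u$ is in the open simplex, and $u'$ is complex with
$\sum_vu'_v=Q$.  Each $m_e$ is a sum of final-state masses and of some
of the $u_v$.  In both of our examples, $F$ is thus a product of
powers of polynomials in $u$ with nonnegative coefficients and degree
at most two.  Each such polynomial changes by a relative $\cO(1/K)$.
So Eq.~(\ref{eq:H2}) holds for {\it arbitrary} masses, light or zero
included, with $K$ depending only on $n$.

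Under this assumption there is an $\eps_0(n,K)>0$ such that the Taylor
series of Eq.~(\ref{eq:sigma}) in the $\gamma_e$ converges to $\sigma$
for $\eps\le\eps_0$, and
\begin{multline}\label{eq:multi}
\int d^nx\,F(u)\prod_e\Big[\ell_0(x_e)+
\frac{\Gamma_e}{2\pi}\,{\rm Pf}\frac1{x_e^2}\Big]
\\
=\sigma\,\big[1+\cO(\eps^2)\big].
\end{multline}
Here ${\rm Pf}\,x^{-2}$ is the mean of $(x\pm i0)^{-2}$.  This is the
fourth main result.  The bracket is the familiar first-order expansion
of Refs.~\cite{T,N}.  What is new is that, if all cross terms are
kept, the relative error is uniform in the masses, however large
$\Delta$ is.

We prove it by deforming the integration region along vector fields, a
device used in the theory of resonances by Hunziker~\cite{Hun}.  Let
$d_e$ be the smaller $\delta_v$ at the two ends of $e$, so that
$\gamma_e\le\eps d_e$.  For a set $R$ of edges containing $e$, delete
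$R$ from the tree.  Let $C^+$ and $C^-$ be the components containing
the decay and production vertices of $e$, and let $U^\pm$ be the sums
of $u_v$ over them.  Define the vector field $V^{e,R}$ by
$\dot u_v=\pm u_v/U^\pm$ on $C^\pm$ and $\dot u_v=0$ elsewhere.  It
has $\dot x_e=1$, $\dot x_f=0$ for the other $f\in R$, and
$|\dot x_f|\le1$ for all $f$.

Take a smooth function $0\le\chi\le1$, equal to one on $[-1,1]$ and to
zero outside $[-2,2]$.  With $\chi_f=\chi(4nx_f/d_e)$, put
\begin{equation}
V^e=\sum_{R\ni e}\ \prod_{f\in R}\chi_f
\prod_{f\notin R}(1-\chi_f)\;V^{e,R}.
\end{equation}
Where a term is nonzero, the flows through $R$ total at most $d_e/2$,
so $U^\pm\ge d_e/2$.  Hence $V^e$ has $|\dot u_v|\le2u_v/d_e$, and its
derivatives are $\cO(1/d_e)$.  Where $|x_f|\le d_e/4n$, it has
$\dot x_f=1$ if $f=e$ and $\dot x_f=0$ otherwise.

Now let $x'=x+\sum_e\zeta_eV^e(x)$, with $|\zeta_e|\le cd_e$.  If
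$c(n,K)$ is small enough, the Jacobian matrix is close to the
identity, and
\begin{equation}\label{eq:def}
|u'_v-u_v|\le\frac{u_v}{2K},\qquad
|x'_e-x_e-\zeta_e|\le\frac{|x_e|}{4}.
\end{equation}
For real $\zeta$ this map is injective, because the simplex is convex,
and proper, by the first inequality.  It is thus a diffeomorphism of
the open simplex.  By the second inequality it takes the plane $x_e=0$
onto the plane $x_e=\zeta_e$.

For a set $S$ of edges, consider
\begin{equation}
G^\omega_S(z)=\int F\big|_{x_e=z_e\ (e\notin S)}
\prod_{e\in S}\frac{dx_e}{x_e-z_e}.
\end{equation}
At first, $z_e$ is real with $|z_e|\le cd_e$ for $e\notin S$.  For
$e\in S$ it lies in the cone $|{\rm Re}\,z_e|<\omega_e{\rm Im}\,z_e$,
where $\omega_e=\pm1$.  We change variables to the slice $x_e=0$,
$e\notin S$, taking $\zeta_e=z_e$ for $e\notin S$ and
$\zeta_e=\varphi\,\omega_ecd_e/2$ for $e\in S$.  The integral is
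independent of small real $\varphi$.  On the segment from $\varphi=0$
to $\varphi=-i$, the points $z_e-\zeta_e$ stay in their cones, so
Eq.~(\ref{eq:def}) gives
$|x_e'-z_e|\ge\frac12|x_e+\zeta_e-z_e|$.  By Eq.~(\ref{eq:H2}) the
integral is holomorphic in $\varphi$ near this segment, and we may set
$\varphi=-i$.

In this representation $|x'_e-z_e|\gtrsim|x_e|+d_e$ for $e\in S$,
throughout the polydisc where all $|z_e|<cd_e/4$.  It therefore
continues $G_S^\omega$ holomorphically to this polydisc, where
\begin{equation}\label{eq:T}
\Big|\prod_{e\in S}\partial_{z_e}G_S^\omega\Big|\lesssim T_S
\equiv\!\int\! F\big|_{x_e=0\ (e\notin S)}
\prod_{e\in S}\frac{dx_e}{x_e^2+d_e^2}.
\end{equation}

The same map gives a lower bound on $\sigma$.  Restrict
Eq.~(\ref{eq:sigma}) to $|x_e|\le cd_e$ for $e\notin S$, where each of
these Lorentzians has weight $\gtrsim1$.  Parametrize each slice of
this region using real $\zeta$, with $\zeta_e=0$ for $e\in S$.
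Equation~(\ref{eq:H2}) with $u$ and $u'$ exchanged gives
$F(u')\ge F(u)/K$.  Also
$\ell_{\gamma_e}(x'_e)\gtrsim\gamma_e/(x_e^2+d_e^2)$ for $e\in S$.
Hence, for every $S$,
\begin{equation}\label{eq:low}
\sigma\gtrsim T_S\prod_{e\in S}\gamma_e .
\end{equation}

Finally, let $E$ be the set of all edges.  Partial fractions give
\begin{equation*}
\sigma=(2\pi i)^{-n}\sum_\omega\Big(\prod_e\omega_e\Big)\,
G_E^\omega\big|_{z_e=i\omega_e\gamma_e},
\end{equation*}
so the Taylor series converges for $\eps<c/4$.  Consider its term
proportional to $\prod_e\gamma_e^{j_e}$, and let $S$ be the set of
edges with odd $j_e$.  For even $j_e$, the sum over $\omega_e$ is the
jump across the real $z_e$ axis.  By the Plemelj formula, this jump
removes $e$ from the subscript of $G$ and supplies a factor $2\pi i$;
the relation extends to the polydisc by analyticity.  The term is thus
a sum of Taylor terms of the $G_S^\omega$, in which each $z_e$ with
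$e\in S$ is differentiated at least once.  Cauchy's estimates, with
Eqs.~(\ref{eq:T}) and~(\ref{eq:low}), bound it by a constant times
\begin{equation}\label{eq:term}
\sigma\,(4\eps/c)^{\sum_ej_e-|S|}.
\end{equation}
The exponent is even, and it vanishes only when every $j_e$ is 0 or 1.
Those terms make up the left side of Eq.~(\ref{eq:multi}).  For
$\eps\le\eps_0=c/8$ the others sum to $\cO(\eps^2)\sigma$, which
completes the proof.

The cross terms in Eq.~(\ref{eq:multi}) cannot be discarded as being
of higher order.  A term of total order below $n$ has some $j_e=0$.
It is therefore also a term of the rate with $e$ on shell, and by
Eq.~(\ref{eq:term}) it is bounded by a multiple of that rate.  In the
example~(\ref{eq:coll}), all such terms are $\cO(\sigma_{NWA})$.  The
dominant contribution first appears at order $\Gamma^n$.

\bigskip

To summarize, the tree-level rate of a cascade is governed by clusters
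of resonances that go off shell together to carry energy from a large
splitting to small ones.  Equations~(\ref{eq:kappa}) and~(\ref{eq:w})
give their weights, and the known $\beta^{-4}$ enhancement is the case
of a single edge.  For well-resolved peaks, the NWA holds exactly when
all admissible weights are small, which tests on parts of the cascade
cannot establish.  Whether it holds or not, Eq.~(\ref{eq:multi}) gives
the rate with a uniform relative error $\cO(\eps^2)$.

The derivations use only Eq.~(\ref{eq:H1}) or Eq.~(\ref{eq:H2}).  They
therefore apply to pair production, multibody decays and other spin
assignments whenever these conditions are met.  We have not evaluated
the constants in the error bounds.  Also, a large cluster weight comes
from virtualities $|x_e|\sim D_C\gg\Gamma_e$.  It signals a part of
the rate that a Breit-Wigner window of a few widths omits, and for
which any nonresonant diagrams should be included as well.

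\end{document}
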